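\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bS}{\mathbf S}
\newcommand{\bR}{\mathbf R}

\title{Three Term Recurrence Relations for Wronskians\\ of Classical Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
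\maketitle

\begin{abstract}
We study Wronskians of Hermite, Laguerre, Jacobi and Bessel polynomials, labelled by partitions. Our main result is a recurrence relation with explicit coefficients for every edge of the Young lattice: if $\lambda$ is obtained by adding a box to $\mu$, then the polynomial of $\lambda$ is a linear factor times that of $\mu$, plus a combination of the polynomials of the partitions covered by $\mu$. The generating recurrence relation of Bonneux and Stevens is a weighted sum of these relations in the Hermite case. We show that the coefficients are unique, which proves a linear independence conjecture of the same authors, and that no other orthogonal polynomials admit such relations. The same formula is proved for Casoratians of Askey--Wilson polynomials.
\end{abstract}

\section{Introduction}

Wronskians of classical orthogonal polynomials are the building blocks of exceptional orthogonal polynomials \cite{GGM}, and they have been studied in connection with Painlev\'e equations and integrable field theories, see \cite{BDS,MR} and the references therein. They are labelled by partitions, and the classical polynomials correspond to a single row. One may therefore ask what becomes of the three term recurrence relation when the degree is replaced by a partition.

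For the monic Wronskian Hermite polynomials $\He_\lambda$, Bonneux and Stevens \cite[Theorem~3.1]{BS} proved that
\begin{equation}\label{eq:BS}
F_\lambda\He_\lambda=x\sum_{\mu\in T_1(\lambda)}F_\mu\He_\mu+(|\lambda|-1)\sum_{\rho}\sgn(\rho,\lambda)F_\rho\He_\rho .
\end{equation}
Here $F_\lambda$ counts the standard Young tableaux of shape $\lambda$, and $T_1(\lambda)$ is the set of partitions obtained by removing a box from $\lambda$. The second sum runs over the removal of dominoes, with sign $-1$ for a horizontal and $+1$ for a vertical domino.

This relation was extended to all Appell sequences in \cite{BHSS}, at the price of border strips of every size. A relation with boxes and dominoes only was found in \cite{BSL} for modified Laguerre polynomials, whose parameter moves with the degree. It is pointed out there that this result does not carry over to the classical Laguerre polynomials, and that the method breaks down for modified Jacobi polynomials. To our knowledge, no analogue of \eqref{eq:BS} was known for the classical Laguerre and Jacobi families. The recurrence relations for exceptional polynomials, such as those in \cite{GKKM,Odake}, are of a different kind: they vary one entry of the Wronskian, and their order grows with the remaining entries.

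In this paper we show that \eqref{eq:BS} is a sum of simpler identities, and that these identities exist for every classical family. In the Hermite case, for \emph{each} $\mu\in T_1(\lambda)$ we have
\begin{equation}\label{eq:Hermite}
\He_\lambda=x\He_\mu-|\mu|\sum_{\nu\in T_1(\mu)}\frac{F_\nu}{F_\mu}\,\frac{\He_\nu}{\ct(\lambda/\mu)-\ct(\mu/\nu)},
\end{equation}
where $\ct$ denotes the content of a box. The general statement is Theorem~\ref{thm:main}.

Three further results accompany it. First, the polynomials of the partitions in $T_1(\mu)$ are linearly independent, so that the coefficients are unique (Theorem~\ref{thm:indep}). For Hermite polynomials this was conjectured in \cite[Section~4.2]{BS}. Second, the classical families are the only orthogonal polynomials whose Wronskians satisfy a recurrence of this depth (Theorem~\ref{thm:converse}). Third, the same formula holds at the top of the Askey scheme, with Casoratians in place of Wronskians (Theorem~\ref{thm:AW}).

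Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:results} contains the results. Section~\ref{sec:notes} discusses the link with the symmetric group, an extension to non-polynomial entries, and the limits of our results. The four theorems are proved in Sections~\ref{sec:proofmain}--\ref{sec:proofAW}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical orthogonal polynomials}

Let $\sigma(x)=\sigma_2x^2+\sigma_1x+\sigma_0$ and $\tau(x)=\tau_1x+\tau_0$ have complex coefficients, and put
\[
Lf=\sigma f''+\tau f',\qquad d(m)=\sigma_2m+\tau_1,\qquad \theta_n=n\,d(n-1).
\]
We call $L$ \emph{admissible} if $d(m)\neq0$ for all integers $m\geq0$. Since $\theta_n-\theta_m=(n-m)\,d(n+m-1)$, there is then a unique monic polynomial $P_n=x^n+a_nx^{n-1}+\cdots$ with $LP_n=\theta_nP_n$. Its coefficients are polynomials in the $\sigma_i$, the $\tau_i$ and the $1/d(m)$ with $m\geq 0$. In particular $a_0=0$ and
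\begin{equation}\label{eq:an}
a_n=\frac{n\big(\sigma_1(n-1)+\tau_0\big)}{d(2n-2)}.
\end{equation}
These polynomials satisfy a three term recurrence relation \cite[Chapter~4]{KLS}
\begin{equation}\label{eq:ttrr}
xP_n=P_{n+1}+b_nP_n+c_nP_{n-1},\qquad b_n=a_n-a_{n+1},
\end{equation}
where $P_{-1}=0$ and $c_0=0$. By Favard's theorem they are orthogonal for a quasi-definite functional exactly when $c_n\neq0$ for all $n\geq1$. The standard examples are as follows, with $s=\alpha+\beta$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c}
&\sigma&\tau&c_n\\\hline
\text{Hermite}&1&-x&n\\
\text{Laguerre}&x&\alpha+1-x&n(n+\alpha)\\
\text{Jacobi}&x^2-1&(s+2)x+\alpha-\beta&\frac{4n(n+\alpha)(n+\beta)(n+s)}{(2n+s-1)(2n+s)^2(2n+s+1)}\\
\text{Bessel}&x^2&(\alpha+2)x+2&\frac{-4n(n+\alpha)}{(2n+\alpha-1)(2n+\alpha)^2(2n+\alpha+1)}
\end{array}
\]

\subsection{Partitions and standard Young tableaux}

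We fix an integer $r\geq1$ and consider partitions $\mu=(\mu_1,\dots,\mu_r)$ with at most $r$ non-zero parts. The \emph{degree sequence} of $\mu$ is $n=(n_1,\dots,n_r)$ with $n_i=\mu_i+r-i$. We write $e_i$ for the $i$th unit vector, so that adding or removing a box in row $i$ changes $n$ into $n\pm e_i$. The set of partitions obtained by removing $k$ boxes from $\mu$ is denoted by $T_k(\mu)$. The \emph{content} of a box is its column index minus its row index. If $\lambda$ and $\nu$ have degree sequences $n+e_j$ and $n-e_i$, then
\begin{equation}\label{eq:content}
\ct(\lambda/\mu)=n_j+1-r,\qquad \ct(\mu/\nu)=n_i-r.
\end{equation}

We put $[m]=m$. The brackets only mark the factors that will be deformed in Theorem~\ref{thm:AW}. Let
\[
\Delta(n)=\prod_{i<k}[n_k-n_i],\qquad w_i(n)=\frac{\Delta(n-e_i)}{\Delta(n)}=\prod_{k\neq i}\frac{[n_i-n_k-1]}{[n_i-n_k]}.
\]
The number of standard Young tableaux of shape $\mu$ is $F_\mu=|\mu|!\,|\Delta(n)|/\prod_i n_i!$. Hence, for $\nu$ as above,
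\begin{equation}\label{eq:Fratio}
n_i\,w_i(n)=|\mu|\,F_\nu/F_\mu .
\end{equation}

\subsection{Wronskian polynomials}

\begin{Definition}\label{def:W}
Let $(P_n)$ be monic polynomials with $\deg P_n=n$. For a partition $\mu$ with degree sequence $n$ we set
\[
W_\mu=\frac{\Wr[P_{n_1},\dots,P_{n_r}]}{\Delta(n)}.
\]
\end{Definition}

For Hermite polynomials, $W_\mu=\He_\mu$ does not depend on $r$. Since $\Wr[x^{n_1},\dots,x^{n_r}]=\Delta(n)x^{|\mu|}$, multilinearity gives
\begin{equation}\label{eq:K}
W_\mu=x^{|\mu|}+K_\mu x^{|\mu|-1}+\cdots,\qquad K_\mu:=\sum_{i=1}^r a_{n_i}w_i(n).
\end{equation}

\subsection{New notation}

Suppose that $\lambda$, $\mu$ and $\nu$ are partitions with degree sequences $n+e_j$, $n$ and $n-e_i$. We define
\begin{equation}\label{eq:C}
C_{\lambda\mu\nu}=\frac{c_{n_i}\,w_i(n)}{[n_j-n_i+1]}\cdot\frac{d(2n_i-1)}{d(n_i+n_j-1)}\prod_{k\neq i}\frac{d(n_i+n_k-1)}{d(n_i+n_k-2)} .
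\end{equation}
Since $n_i\geq1$ and $n_k\notin\{n_i,n_i-1\}$ for $k\neq i$, all arguments of $d$ are non-negative. Also $n_i\neq n_j+1$. So $C_{\lambda\mu\nu}$ is well defined for every admissible $L$, and it vanishes only if $c_{n_i}=0$.

\section{Main results}\label{sec:results}

\subsection{New results}

\begin{Theorem}[edge recurrence relation]\label{thm:main}
Let $L$ be admissible. For every partition $\lambda$ and every $\mu\in T_1(\lambda)$,
\begin{equation}\label{eq:main}
W_\lambda=(x+K_\lambda-K_\mu)\,W_\mu-\sum_{\nu\in T_1(\mu)}C_{\lambda\mu\nu}\,W_\nu ,
\end{equation}
where $K$ and $C$ are given by \eqref{eq:K} and \eqref{eq:C}.
\end{Theorem}

For $r=1$ this is \eqref{eq:ttrr}. In general it generates all $W_\lambda$ from $W_\varnothing=1$, and one is free to choose the box $\lambda/\mu$ at every step.

\begin{Example}
For Hermite polynomials, the edge from $(4,2)$ to $(4,2,1)$ gives
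\[
\He_{(4,2,1)}=x\He_{(4,2)}+\tfrac23\He_{(3,2)}+\tfrac43\He_{(4,1)}=x^7-3x^5-3x^3-3x .
\]
For Legendre polynomials and $r=2$ we have $W_{(2,1)}=x^3$, $W_{(1,1)}=x^2+\frac13$ and $W_{(2)}=x^2-\frac15$. The two edges above $(2,1)$ give
\begin{align*}
W_{(3,1)}&=xW_{(2,1)}-\tfrac9{56}W_{(1,1)}-\tfrac18W_{(2)}=x^4-\tfrac27x^2-\tfrac1{35},\\
W_{(2,2)}&=xW_{(2,1)}+\tfrac9{40}W_{(1,1)}-\tfrac58W_{(2)}=x^4-\tfrac25x^2+\tfrac15 .
\end{align*}
\end{Example}

\begin{Theorem}[uniqueness]\label{thm:indep}
Let $L$ be admissible, and suppose that $(P_n)$ is not the sequence of powers $(x-x_0)^n$ for some $x_0$. Then, for every partition $\mu$, the polynomials $W_\nu$ with $\nu\in T_1(\mu)$ are linearly independent.
\end{Theorem}

The exception is necessary, since $W_\nu=(x-x_0)^{|\nu|}$ in that case. In all other cases, comparing degrees shows that \eqref{eq:main} is the only expression of $W_\lambda$ as a combination of $xW_\mu$, $W_\mu$ and the $W_\nu$. If the $P_n$ are orthogonal, then none of the $W_\nu$ can be omitted.

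The next result shows that Theorem~\ref{thm:main} covers all orthogonal polynomials for which a relation like \eqref{eq:BS} or \eqref{eq:main} can hold for every $r$.

\begin{Theorem}[converse]\label{thm:converse}
Let $(P_n)$ be monic orthogonal polynomials for a quasi-definite functional, and let $r=2$. Suppose that every $W_\lambda$ with $\lambda\neq\varnothing$ is a linear combination of the polynomials $xW_\mu$ and $W_\mu$ with $\mu\in T_1(\lambda)$, and $W_\rho$ with $\rho\in T_2(\lambda)$. Then the $P_n$ are the eigenpolynomials of an admissible operator $L$.
\end{Theorem}

We turn to Askey--Wilson polynomials \cite[Section~14.1]{KLS}. Let $q\neq0$ not be a root of unity, and fix $q^{1/2}$. Let $E_1,\dots,E_4$ be the elementary symmetric functions of the parameters $\alpha_1,\dots,\alpha_4$, and assume that $E_4q^m\neq1$ for all $m\geq0$. Let $P_n$ be the Askey--Wilson polynomial, monic in the variable $x(y)=y+y^{-1}$, and let $a_n$, $b_n$ and $c_n$ have the same meaning as before. We now put
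\begin{equation}\label{eq:qbrackets}
[m]=\frac{q^{m/2}-q^{-m/2}}{q^{1/2}-q^{-1/2}},\qquad d(m)=(1-q^{-1})\big(E_4q^{m/2}-q^{-m/2}\big),
\end{equation}
and use these in the definitions of $\Delta$, $w_i$, $K$ and $C$. With the nodes $x_i=x\big(q^{i-(r+1)/2}\zeta\big)$ we define the normalized Casoratian
\begin{equation}\label{eq:Cas}
W_\mu=\frac{\Delta(r-1,\dots,1,0)}{\Delta(n)}\cdot\frac{\det\big(P_{n_k}(x_i)\big)_{i,k=1}^r}{\det\big(x_i^{r-k}\big)_{i,k=1}^r}.
\end{equation}
This is a symmetric polynomial in the nodes. As $\zeta\mapsto\zeta^{-1}$ permutes the nodes, it is a polynomial in $x=\zeta+\zeta^{-1}$.

\begin{Theorem}[Askey--Wilson case]\label{thm:AW}
With these conventions, \eqref{eq:main} holds for the polynomials \eqref{eq:Cas}, for every $\lambda$ and every $\mu\in T_1(\lambda)$.
\end{Theorem}

The method also applies to the modified Laguerre polynomials of \cite{BSL}. These are defined by $\sum_n l_n^{(\alpha)}(x)t^n/n!=e^{xt}(1+t)^\alpha$, and we write $l_\lambda$ for their Wronskians as in Definition~\ref{def:W}.

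\begin{Proposition}\label{prop:modL}
For every $\lambda$ and every $\mu\in T_1(\lambda)$,
\[
l_\lambda=\big(x+\alpha-\ct(\lambda/\mu)\big)\,l_\mu+x\,|\mu|\sum_{\nu\in T_1(\mu)}\frac{F_\nu}{F_\mu}\,\frac{l_\nu}{\ct(\lambda/\mu)-\ct(\mu/\nu)} .
\]
\end{Proposition}

\subsection{Corollaries of the edge recurrence relation}

\begin{Corollary}
For Hermite polynomials, \eqref{eq:main} is the relation \eqref{eq:Hermite}. For Laguerre polynomials it reads
\[
W_\lambda=\big(x-\alpha-r-2\ct(\lambda/\mu)\big)W_\mu-|\mu|\sum_{\nu\in T_1(\mu)}\frac{F_\nu}{F_\mu}\,\frac{\alpha+r+\ct(\mu/\nu)}{\ct(\lambda/\mu)-\ct(\mu/\nu)}\,W_\nu .
\]
For Jacobi polynomials we have $d(m)=m+s+2$ in \eqref{eq:C}, and
\[
K_\lambda-K_\mu=\frac{\alpha^2-\beta^2}{(2n_j+s+2)^2}\prod_{k=1}^r\frac{2n_k+s+2}{2n_k+s},
\]
where a common factor $s$ is cancelled if $n_r=0$.
\end{Corollary}

\begin{proof}
If $\sigma_2=0$ then $d$ is constant, and $C_{\lambda\mu\nu}$ follows from \eqref{eq:content} and \eqref{eq:Fratio}. For Hermite polynomials all $a_n$ vanish. In the other cases consider
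\[
\Omega_\mu(u)=\prod_{k=1}^r\frac{u-n_k-1}{u-n_k}=1-\sum_{i=1}^r\frac{w_i(n)}{u-n_i},\qquad \Omega_\mu(u)-\Omega_\lambda(u)=\frac{\Omega_\mu(u)}{(u-n_j-1)^2}.
\]
Expanding at infinity shows that the sums $\sum_i w_i$, $\sum_i w_in_i$ and $\sum_i w_in_i^2$ increase by $0$, $1$ and $2n_j+2-r$ when $\mu$ is replaced by $\lambda$. This settles the Laguerre case, where $a_n=-n(n+\alpha)$. In the Jacobi case $a_n=\frac{\alpha-\beta}2+\frac{\alpha^2-\beta^2}{4(u-n)}$ with $u=-s/2$, and we evaluate $\Omega_\mu-\Omega_\lambda$ at this point.
\end{proof}

Both recurrence relations of \cite{BS} are weighted sums of \eqref{eq:Hermite}. Multiply \eqref{eq:Hermite} by $F_\mu$ and sum over $\mu\in T_1(\lambda)$, using $\sum_\mu F_\mu=F_\lambda$. For $\rho\in T_2(\lambda)$, the sum of $1/(\ct(\lambda/\mu)-\ct(\mu/\rho))$ over the intermediate partitions $\mu$ is $1$ for a horizontal domino and $-1$ for a vertical domino. In all other cases it consists of two opposite terms. This gives \eqref{eq:BS}. The same summation turns Proposition~\ref{prop:modL} into \cite[Theorem~1.1]{BSL}.

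Alternatively, fix $\mu$, multiply \eqref{eq:Hermite} by $F_\lambda$ and sum over all $\lambda$ that cover $\mu$. Kerov's formula \cite{Kerov}
\[
\sum_{\lambda}\frac{F_\lambda}{u-\ct(\lambda/\mu)}=(|\mu|+1)F_\mu\,\frac{\prod_{\nu\in T_1(\mu)}(u-\ct(\mu/\nu))}{\prod_\lambda(u-\ct(\lambda/\mu))}
\]
shows that every $\He_\nu$ drops out. What remains is the top-down relation $\sum_\lambda F_\lambda\He_\lambda=(|\mu|+1)F_\mu\,x\He_\mu$ of \cite[Theorem~3.2]{BS}.

\section{Notes and remarks}\label{sec:notes}

\subsection{Appell sequences and the symmetric group}\label{sec:Appell}

The Hermite case has a second proof by representation theory. It is essentially the computation behind Strahov's rule for generalized characters \cite{Strahov}, see also \cite{Greene}, and we claim no novelty for the method.

For scalars $p_1,p_2,\dots$, let $Z_N$ be the sum of all permutations of $\{1,\dots,N\}$, each weighted by a factor $p_k$ for every $k$-cycle. It acts on the irreducible representation $V^\lambda$ by the scalar $S_\lambda=N!\,s_\lambda/F_\lambda$, where the Schur function $s_\lambda$ is evaluated at the power sums $p_k$. By \cite[Section~4]{BHSS}, every Wronskian Appell polynomial is of this form, with $\sum_kp_kt^k/k$ the logarithm of the exponential generating function of the Appell sequence.

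Take the trace of $Z_N$ against the projection onto $V^\mu\subset V^\lambda$, and sort the permutations by the length $k$ of the cycle through $N$. Each of the $(N-1)!/(N-k)!$ such cycles is conjugate, by a permutation fixing $N$, to a product of the last $k-1$ adjacent transpositions. In Young's orthogonal form, the diagonal entries of this product are products of inverse content differences. Therefore
\[
F_\mu S_\lambda=\sum_{k=1}^Np_k\frac{(N-1)!}{(N-k)!}\sum F_{\lambda^k}S_{\lambda^k}\prod_{i=1}^{k-1}\frac1{\ct(\lambda^{i-1}/\lambda^i)-\ct(\lambda^i/\lambda^{i+1})},
\]
where the inner sum runs over the chains with $\lambda^0=\lambda$, $\lambda^1=\mu$ and $\lambda^{i+1}\in T_1(\lambda^i)$. Summing over $\mu$ gives \cite[Theorem~6.3]{BHSS}, by the Murnaghan--Nakayama rule. The choice $p_1=x$, $p_2=-1$ and $p_k=0$ for $k\geq3$ gives \eqref{eq:Hermite}. The other classical families are not Appell sequences, and we need a different argument for them.

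\subsection{Other solutions of the differential equation}

Exceptional Laguerre and Jacobi polynomials also involve non-polynomial entries, such as $x^{-\alpha}L_m^{(-\alpha)}(x)$, which has the formal degree $m-\alpha$. Our proof covers these. Let $\sigma\neq0$, let $n_1,\dots,n_r$ be complex, and read $\theta_m$, $a_m$ and $b_m$ as rational functions of $m$. Suppose that $f_i^-$, $f_i$, $f_i^+$ solve $Lf=\theta_mf$ for $m=n_i-1$, $n_i$, $n_i+1$, and that $xf_i=f_i^++b_{n_i}f_i+c_{n_i}f_i^-$ for some constant $c_{n_i}$. Assume that none of the numbers $n_i-n_k$ (with $i\neq k$), $n_j-n_i+1$, $d(2n_i)$, $d(n_i+n_k-1)$ and $d(n_i+n_k-2)$ vanishes. Then \eqref{eq:main} holds for the Wronskians of these functions, with the sum taken over all $i$ and with $w_i(n)W_\nu$ read as $\Wr[f_1,\dots,f_i^-,\dots,f_r]/\Delta(n)$.

Indeed, the proof of Proposition~\ref{prop:det} uses its hypotheses one column at a time. The factor $\kappa$ produced there is a rational function of the $n_i$, the parameters and $x$, and does not depend on the chosen solutions. It is therefore determined by its values at degree sequences, which are given by Theorem~\ref{thm:main}.

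\subsection{What is not proved here}

We prove uniqueness and the converse for Wronskians only, and not for Askey--Wilson Casoratians. Our Jacobi polynomials have fixed parameters, and we make no claim about the modified Jacobi polynomials of \cite[Remark~1.5]{BSL}. Finally, one motivation for \eqref{eq:BS} was Veselov's conjecture that the non-zero roots of $\He_\lambda$ are simple \cite{FHV}. We do not settle that conjecture.

\section{Proof of Theorem~\ref{thm:main}: the edge recurrence relation}\label{sec:proofmain}

We construct a polynomial of degree less than $r$ in an auxiliary variable $z$. Its values at $r$ points give the Wronskians below $\mu$, and its values at $r$ other points give those above $\mu$. The recurrence is then Lagrange interpolation. Two standard devices enter: the replacement of higher derivatives by powers of $L$, and the use of the commutator of $L$ and $x$ as a structure operator, as in \cite{Koornwinder}. We work in a setting that also covers Section~\ref{sec:proofAW}.

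Let $\mathbb F\subset\mathbb K$ be fields of characteristic zero. Let $\theta_n\in\mathbb F$ for $n\geq-1$, and put
\[
z_n=\theta_n+\theta_{n+1},\qquad \delta_n=\theta_{n+1}-\theta_{n-1}=z_n-z_{n-1}.
\]
We assume that the $\theta_n$ are distinct and that the $z_n$ are distinct. Let $b_n,c_n\in\mathbb F$ and $v_n\in\mathbb K^2$ for $n\geq0$, with $c_0=0$ and $v_{-1}=0$. Let $\bX$ and $\bY$ be $2\times2$ matrices over $\mathbb K$, with rows and columns labelled by $0$ and $1$, such that $\bX_{01}=0$. We assume that there are $p,\tilde p,\omega,\tilde\omega\in\mathbb F$ and $\pi\in\mathbb F[z]$ with $\deg\pi\leq2$ such that, for all $n\geq0$,
\begin{gather}
\theta_{n+1}+\theta_{n-1}=p\,\theta_n+\tilde p,\qquad(\theta_n-\theta_{n-1})^2=\pi(z_{n-1}),\label{H1}\\
b_n(\theta_{n+1}-\theta_n)(\theta_n-\theta_{n-1})=\omega\theta_n+\tilde\omega,\qquad\tr\bY=\tilde p\tr\bX-\omega,\label{H2}\\
\bX v_n=v_{n+1}+b_nv_n+c_nv_{n-1},\label{H3}\\
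\big(\bY+\theta_n(p\bX-\tr\bX)\big)v_n=(\theta_{n+1}-\theta_n)v_{n+1}+(\theta_{n-1}-\theta_n)c_nv_{n-1}.\label{H4}
\end{gather}
Scalars added to a matrix are understood as multiples of the identity.

To a scalar $\theta$ and a vector $v=(v^0,v^1)^T$ we attach the sequence
\[
v^0,\ v^1,\ \theta v^0,\ \theta v^1,\ \theta^2v^0,\ \theta^2v^1,\ \dots
\]
For a list of $N$ pairs $(\theta,v)$, we write $\det[\,\cdots]$ for the $N\times N$ determinant whose columns are the first $N$ terms of the attached sequences. Finally, we put
\[
D(n)=\det[(\theta_{n_1},v_{n_1}),\dots,(\theta_{n_r},v_{n_r})],\qquad Q_i=\prod_{k\neq i}(\theta_{n_k}-\theta_{n_i}),
\]
and we let $\mathcal V$ be the $\mathbb F$-span of $1$, $\bX_{00}$ and $\bX_{11}$.

\begin{Proposition}\label{prop:det}
For every degree sequence $n$ and every $j$, there is a $\kappa\in\mathcal V$ such that
\begin{equation}\label{eq:det}
D(n+e_j)=\kappa D(n)-\sum_{i=1}^rc_{n_i}\frac{Q_i\delta_{n_i}}{Q_j\delta_{n_j}}\Bigg(\prod_{k\neq i}\frac{z_{n_j}-z_{n_k-1}}{z_{n_i-1}-z_{n_k-1}}\Bigg)D(n-e_i).
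\end{equation}
\end{Proposition}

\begin{proof}
\textbf{Step 1: raising and lowering.} Write $\mathbf M^\circ=\mathbf M-\frac12\tr\mathbf M$, and define
\[
\bS(z)=\bY^\circ+(z-\tilde p)\bX^\circ,\qquad\eta(z)=\tfrac12\pi(z)\tr\bX-\tfrac12\omega z-\tilde\omega,\qquad h_m=\frac{\eta(z_m)}{\theta_{m+1}-\theta_m}.
\]
Let $\bY_m$ be the matrix on the left-hand side of \eqref{H4} for the index $m\geq0$, and put
\[
\bR^+=\bY_m+(\theta_m-\theta_{m-1})(\bX-b_m),\qquad\bR^-=\bY_m-(\theta_{m+1}-\theta_m)(\bX-b_m).
\]
By \eqref{H3} and \eqref{H4} we have $\bR^+v_m=\delta_mv_{m+1}$ and $\bR^-v_m=-\delta_mc_mv_{m-1}$. By \eqref{H1}, the traceless parts of $\bR^+$ and $\bR^-$ are $\bS(z_m)$ and $\bS(z_{m-1})$. By \eqref{H1} and \eqref{H2}, their traces are
\begin{align*}
\tr\bR^+&=(\theta_{m+1}-\theta_m)\tr\bX-\omega-\frac{2(\omega\theta_m+\tilde\omega)}{\theta_{m+1}-\theta_m}=2h_m,\\
\tr\bR^-&=-(\theta_m-\theta_{m-1})\tr\bX-\omega+\frac{2(\omega\theta_m+\tilde\omega)}{\theta_m-\theta_{m-1}}=-2h_{m-1}.
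\end{align*}
The matrix $\bR_m:=h_m+\bS(z_m)$, defined for $m\geq-1$, has adjugate $h_m-\bS(z_m)$. Hence, for $m\geq0$,
\begin{equation}\label{eq:ladder}
\bR_mv_m=\delta_mv_{m+1},\qquad(\adj\bR_{m-1})v_m=\delta_mc_mv_{m-1}.
\end{equation}

\textbf{Step 2: two columns with the same scalar.} For $r$ arbitrary pairs $(t_k,u_k)$ we have
\begin{equation}\label{eq:delete}
\det[(t_1,u_1),\dots,(t_r,u_r),(s,u),(s,u')]=\det(u,u')\prod_{k=1}^r(t_k-s)\,\det[(t_1,u_1),\dots,(t_r,u_r)].
\end{equation}
To see this, subtract from each row $s$ times the row two places above it, working from the bottom up. The last two columns are then supported in the first two rows, and we expand along them.

Let $B(s,u;t,u')$ be the determinant of size $r+2$ obtained by appending $(s,u)$ and $(t,u')$ to the pairs of $D(n)$. It is bilinear in $u$ and $u'$, and it changes sign when the two pairs are interchanged. Let $D_i(t,u')$ be $D(n)$ with its $i$th pair replaced by $(t,u')$. Interchanging the $i$th and the last column and applying \eqref{eq:delete} gives
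\begin{equation}\label{eq:replace}
B(\theta_{n_i},u;t,u')=\det(v_{n_i},u)\,(t-\theta_{n_i})\,Q_i\,D_i(t,u').
\end{equation}

\textbf{Step 3: a polynomial of degree less than $r$.} Let $\varepsilon_0,\varepsilon_1$ be the standard basis of $\mathbb K^2$. For $m\geq-1$ we define
\[
T_m=\frac{B(\theta_m,\varepsilon_0;\theta_{m+1},\bR_m\varepsilon_1)-B(\theta_m,\varepsilon_1;\theta_{m+1},\bR_m\varepsilon_0)}{\theta_{m+1}-\theta_m}.
\]
We claim that there are $U\in\mathbb K[z]$ with $\deg U\leq r-1$ and $\kappa_m\in\mathcal V$ such that
\begin{equation}\label{eq:claim}
T_m=\kappa_mD(n)+U(z_m)\qquad\text{for all }m\geq-1.
\end{equation}

Put $B_{\alpha\beta}(s,t)=B(s,\varepsilon_\alpha;t,\varepsilon_\beta)$. With $s=\theta_m$, $t=\theta_{m+1}$ and $\bS=\bS(s+t)$, bilinearity gives
\begin{equation}\label{eq:Texp}
(t-s)T_m=(B_{01}-B_{10})h_m+B_{00}\bS_{01}-(B_{01}+B_{10})\bS_{00}-B_{11}\bS_{10}.
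\end{equation}
From now on we regard $s$ and $t$ as variables. Number the rows from $0$ to $r+1$ and expand $B_{\alpha\beta}$ along its last two columns. Each term is $\pm s^at^{a'}$ times the minor of the first $r$ columns in which the distinct rows $2a+\alpha$ and $2a'+\beta$ are deleted. The sum of these row numbers is at most $2r+1$. Equality holds only for the last two rows, and then the minor is $D(n)$. Consequently:
\begin{itemize}
\item $B_{00}$ has total degree at most $r$, and $B_{11}$ has total degree at most $r-1$;
\item $B_{01}$ and $B_{10}$ have total degree at most $r$, and their parts of degree $r$ are $D(n)$ times polynomials with integer coefficients.
\end{itemize}

Since $B_{\alpha\beta}(s,t)=-B_{\beta\alpha}(t,s)$, the polynomials $B_{00}$, $B_{11}$ and $B_{01}+B_{10}$ are antisymmetric, whereas $B_{01}-B_{10}$ is symmetric. Let $Q(s)=\prod_k(\theta_{n_k}-s)$. By \eqref{eq:delete}, $B_{01}-B_{10}$ equals $2Q(s)D(n)$ on the diagonal $s=t$. A symmetric polynomial that vanishes on the diagonal is divisible by $(t-s)^2$, so
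\[
B_{01}-B_{10}=\big(Q(s)+Q(t)\big)D(n)+(t-s)^2g(s,t).
\]
Here $g$ is symmetric of degree at most $r-2$, and its part of degree $r-2$ is $D(n)$ times an integer polynomial. Now \eqref{eq:Texp} becomes
\[
T_m=\frac{Q(\theta_m)+Q(\theta_{m+1})}{(\theta_{m+1}-\theta_m)^2}\,\eta(z_m)\,D(n)+\Phi(\theta_m,\theta_{m+1}),
\]
where $\Phi$ is the symmetric polynomial
\[
\Phi(s,t)=g(s,t)\,\eta(s+t)+\frac{B_{00}\bS_{01}-(B_{01}+B_{10})\bS_{00}-B_{11}\bS_{10}}{t-s}.
\]
The polynomial $\eta$ has degree at most $2$, and its coefficients lie in $\mathcal V$. The entries of $\bS(z)$ have degree at most $1$. The entry $\bS_{01}$ is constant because $\bX_{01}=0$, and the coefficient of $z$ in $\bS_{00}$ lies in $\mathcal V$. Hence $\Phi$ has total degree at most $r$. Only $g\eta$ and the term with $\bS_{00}$ contribute in degree $r$, so the coefficients in that degree lie in $D(n)\mathcal V$.

Write $\Phi$ as a polynomial in $s+t$ and $(t-s)^2$, and substitute $z$ and $\pi(z)$ for these. We obtain a polynomial in $z$ of degree at most $r$ whose value at $z_m$ is $\Phi(\theta_m,\theta_{m+1})$, and whose coefficient of $z^r$ lies in $D(n)\mathcal V$. Let $U$ be this polynomial without its term $z^r$. Then \eqref{eq:claim} holds.

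\textbf{Step 4: evaluation.} For any $v\in\mathbb K^2$ we have $\det(v,\varepsilon_0)\varepsilon_1-\det(v,\varepsilon_1)\varepsilon_0=-v$. For $m=n_j$, formulas \eqref{eq:replace} and \eqref{eq:ladder} therefore give
\[
T_{n_j}=-Q_jD_j(\theta_{n_j+1},\bR_{n_j}v_{n_j})=-Q_j\delta_{n_j}D(n+e_j).
\]
For $m=n_i-1$ we first interchange the two appended pairs and then apply \eqref{eq:replace}. With $\bR=\bR_{n_i-1}$ and $v=v_{n_i}$, this gives
\[
T_{n_i-1}=Q_iD_i\big(\theta_{n_i-1},\,\det(v,\bR\varepsilon_1)\varepsilon_0-\det(v,\bR\varepsilon_0)\varepsilon_1\big).
\]
As $\det(v,\bR u)=\det((\adj\bR)v,u)$, the vector in this formula is $(\adj\bR)v$. So \eqref{eq:ladder} yields
\[
T_{n_i-1}=Q_i\delta_{n_i}c_{n_i}D(n-e_i).
\]

\textbf{Step 5: interpolation.} Since $\deg U\leq r-1$, we have
\[
U(z_{n_j})=\sum_{i=1}^rU(z_{n_i-1})\prod_{k\neq i}\frac{z_{n_j}-z_{n_k-1}}{z_{n_i-1}-z_{n_k-1}}.
\]
Inserting \eqref{eq:claim} and the values from Step~4, and dividing by $-Q_j\delta_{n_j}$, gives \eqref{eq:det}.
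\end{proof}

\begin{Corollary}\label{cor:det}
Suppose in addition that
\begin{equation}\label{eq:factor}
\theta_n-\theta_m=[n-m]\,d(n+m-1),\qquad z_n-z_m=[2]\,[n-m]\,d(n+m),
\end{equation}
where $[m]$ is either $m$ or as in \eqref{eq:qbrackets}. Put $D_\mu=D(n)/\Delta(n)$ if $\mu$ has degree sequence $n$. Then for every $\mu\in T_1(\lambda)$ there is a $\kappa\in\mathcal V$ with
\[
D_\lambda=\kappa D_\mu-\sum_{\nu\in T_1(\mu)}C_{\lambda\mu\nu}D_\nu .
\]
\end{Corollary}

\begin{proof}
If $n-e_i$ is not a degree sequence, then $D(n-e_i)$ has a zero column or two equal columns. For the other $i$, we use $\delta_m=[2]\,d(2m-1)$ and
\[
\prod_{k\neq i}[n_j-n_k+1]\,d(n_j+n_k-1)=\frac{d(2n_j-1)\prod_{k\neq j}[n_j-n_k+1]\,d(n_j+n_k-1)}{[n_j-n_i+1]\,d(n_i+n_j-1)} .
\]
Together with \eqref{eq:factor}, this shows that the coefficient of $-D(n-e_i)$ in \eqref{eq:det} is
\[
c_{n_i}\,\frac{\Delta(n+e_j)}{\Delta(n)}\cdot\frac{d(2n_i-1)}{[n_j-n_i+1]\,d(n_i+n_j-1)}\prod_{k\neq i}\frac{d(n_i+n_k-1)}{d(n_i+n_k-2)} .
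\]
It remains to divide by $\Delta(n+e_j)$ and to use $\Delta(n-e_i)=w_i(n)\Delta(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All coefficients in \eqref{eq:main} are polynomials in the $\sigma_i$, the $\tau_i$ and the $1/d(m)$ with $m\geq0$. We may therefore treat the $\sigma_i$ and $\tau_i$ as indeterminates. Let $\mathbb F$ be the field they generate over $\mathbb Q$, and let $\mathbb K=\mathbb F(x)$. Then \eqref{eq:factor} holds, the $\theta_n$ are distinct, and so are the $z_n$. We take
\[
v_n=\begin{pmatrix}P_n\\P_n'\end{pmatrix},\qquad\bX=\begin{pmatrix}x&0\\1&x\end{pmatrix},\qquad\bY=\begin{pmatrix}\tau&2\sigma\\\tau_1&2\sigma'-\tau\end{pmatrix}.
\]
Condition \eqref{H1} holds with $p=2$, $\tilde p=2\sigma_2$ and
\begin{equation}\label{eq:pi}
\pi(z)=2\sigma_2z+\tau_1d(-2).
\end{equation}
From \eqref{eq:an} we get $b_nd(2n)d(2n-2)=-2\sigma_1\theta_n-\tau_0d(-2)$. So \eqref{H2} holds with $\omega=-2\sigma_1$, because $\tr\bY=2\sigma'$. Condition \eqref{H3} consists of \eqref{eq:ttrr} and its derivative. Applying $L-\theta_n$ to \eqref{eq:ttrr} gives
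\[
2\sigma P_n'+\tau P_n=(\theta_{n+1}-\theta_n)P_{n+1}+(\theta_{n-1}-\theta_n)c_nP_{n-1}.
\]
The derivative of the left-hand side is $(\tau_1+2\theta_n)P_n+(2\sigma'-\tau)P_n'$, by the differential equation. This proves \eqref{H4}.

The column of $D(n)$ that belongs to $f=P_{n_k}$ is $f,f',Lf,(Lf)',L^2f,\dots$. Its entry in row $i\geq0$ is $\sigma^{\lfloor i/2\rfloor}f^{(i)}$ plus a combination of lower derivatives, with coefficients independent of $f$. So $D_\mu$ is $W_\mu$ times a power of $\sigma$ that depends only on $r$. Corollary~\ref{cor:det} now gives \eqref{eq:main} with some factor $\kappa\in\mathbb F+\mathbb Fx$ in front of $W_\mu$. The $W_\nu$ have degree $|\mu|-1$. Comparing the two highest coefficients and using \eqref{eq:K}, we find $\kappa=x+K_\lambda-K_\mu$.
\end{proof}

\section{Proof of Theorem~\ref{thm:indep}: uniqueness}

We show that the ratios $W_\nu/W_\mu$ solve one generalized eigenvalue problem, with distinct eigenvalues. The problem is a variant of the classical differential equation for products of solutions of a Schr\"odinger equation.

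If $\sigma=0$, the $P_n$ are powers of a linear polynomial, so we have $\sigma\neq0$. On a small disc, choose a coordinate $s$ with $\frac{d}{ds}=\sqrt\sigma\,\frac d{dx}$, and denote derivatives in $s$ by dots. There is a function $g$, independent of $m$, such that the functions $\psi_m=gP_m$ satisfy $\ddot\psi_m=(u_\varnothing+\theta_m)\psi_m$ for a common potential $u_\varnothing$.

For a finite set $A$ of indices, let $\Psi_A$ be the Wronskian in $s$ of the $\psi_m$ with $m\in A$. It equals the Wronskian in $x$ of the $P_m$, up to a factor that depends only on $|A|$. Put $u_A=u_\varnothing-2\frac{d^2}{ds^2}\log\Psi_A$. Crum's theorem \cite{Crum} states that, for $m\notin A$, the function $\Psi_{A\cup\{m\}}/\Psi_A$ solves $\ddot y=(u_A+\theta_m)y$.

Let $n$ be the degree sequence of $\mu$, and put $M=\{n_1,\dots,n_r\}$ and $u=u_M$.

\begin{Lemma}\label{lem:pencil}
If $\nu\in T_1(\mu)$ has degree sequence $n-e_i$, then $G=W_\nu/W_\mu$ satisfies
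\begin{equation}\label{eq:pencil}
\frac{d^4G}{ds^4}-4u\ddot G-2\dot u\dot G+\tau_1d(-2)\,G=2z_{n_i-1}\big(\ddot G-\sigma_2G\big).
\end{equation}
\end{Lemma}

\begin{proof}
Write $m=n_i$, $A=M\setminus\{m\}$, $z=z_{m-1}$ and $\epsilon=\theta_{m-1}-\theta_m$. Put $\chi=\Psi_M/\Psi_A$ and $\varphi=\Psi_{A\cup\{m-1\}}/\Psi_A$. Up to a non-zero constant, which we ignore, $G=\varphi/\chi$. Since $u=u_A-2\frac{d^2}{ds^2}\log\chi$, the functions $y_1=\chi\dot G=\dot\varphi-\varphi\dot\chi/\chi$ and $y_2=1/\chi$ satisfy
\[
\ddot y_1=(u+\theta_{m-1})y_1,\qquad\ddot y_2=(u+\theta_m)y_2,\qquad y_1y_2=\dot G.
\]
Moreover,
\[
\dot y_1y_2-y_1\dot y_2=\chi^{-2}\frac d{ds}\big(\chi^2\dot G\big)=\chi^{-2}(\ddot\varphi\chi-\varphi\ddot\chi)=\epsilon G .
\]
It follows that
\[
\frac{d^3G}{ds^3}=(2u+z)\dot G+2\dot y_1\dot y_2,\qquad\frac d{ds}(2\dot y_1\dot y_2)=(2u+z)\ddot G-\epsilon^2G.
\]
Differentiate the first equation, insert the second, and use $\epsilon^2=\pi(z)$ with $\pi$ as in \eqref{eq:pi}.
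\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Let $\mathcal G$ be the span of the functions $G_\nu=W_\nu/W_\mu$. We first show that the operator
\[
\mathcal NG=\ddot G-\sigma_2G=\sigma G''+\tfrac12\sigma'G'-\sigma_2G
\]
is injective on $\mathcal G$. Suppose that $0\neq G\in\mathcal G$ and $\mathcal NG=0$. As $G$ is rational and vanishes at infinity, it has a pole of some order $m\geq1$ at a point $x_0$, and $W_\mu(x_0)=0$. If $\sigma(x_0)\neq0$, then $\mathcal NG$ has a pole of order $m+2$ at $x_0$. If $x_0$ is a simple zero of $\sigma$, then $\mathcal NG$ has a pole of order $m+1$, because $m(m+1)-m/2\neq0$. Hence $\sigma=\sigma_2(x-x_0)^2$.

Now $\tau(x_0)\neq0$, since otherwise $P_m=(x-x_0)^m$ for all $m$. Differentiating $LP_m=\theta_mP_m$ $k$ times at $x_0$ gives
\[
\tau(x_0)P_m^{(k+1)}(x_0)=(\theta_m-\theta_k)P_m^{(k)}(x_0).
\]
Thus $P_m(x_0)\neq0$, and $P_m^{(k)}(x_0)/P_m(x_0)$ is a polynomial of exact degree $k$ in $\theta_m$ whose coefficients do not depend on $m$. So $W_\mu(x_0)$ is a non-zero multiple of the Vandermonde determinant of the distinct numbers $\theta_{n_i}$. This contradicts $W_\mu(x_0)=0$, and proves injectivity.

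Suppose now that $\sum_\nu\gamma_\nu G_\nu=0$ is a non-trivial relation with as few terms as possible. It has at least two terms. Write $z(\nu)$ for the number $z_{n_i-1}$ in Lemma~\ref{lem:pencil}. These numbers are distinct, because $z_a-z_b=2(a-b)\,d(a+b)\neq0$ for distinct $a,b\geq0$. The operator on the left-hand side of \eqref{eq:pencil} does not depend on $\nu$. Applying it to the relation gives $\mathcal N\big(\sum_\nu\gamma_\nu z(\nu)G_\nu\big)=0$, and hence $\sum_\nu\gamma_\nu z(\nu)G_\nu=0$. Subtracting a suitable multiple of the first relation yields a shorter non-trivial relation, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}: the converse}

The hypothesis forces the derivatives of the $P_n$ to satisfy a three term recurrence relation. The conclusion is then a form of Hahn's theorem \cite{Hahn}, see also \cite{MBP}. We include the standard argument, because we do not know in advance that the derivatives are orthogonal.

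For $r=2$ we have $W_{(m)}=P_{m+1}'/(m+1)$, and we denote this monic polynomial by $R_m$, with $R_m=0$ for $m<0$. The hypothesis for one-row partitions shows that $xR_m$ lies in the span of $R_{m+1}$, $R_m$ and $R_{m-1}$. The $P_n$ satisfy a recurrence of the form \eqref{eq:ttrr}. Differentiating it, we see that $P_n$ lies in the span of $R_n$, $R_{n-1}$ and $R_{n-2}$.

Let $\mathcal U$ be the functional of orthogonality, and define $\mathcal U_1$ by $\mathcal U_1(R_0)=1$ and $\mathcal U_1(R_m)=0$ for $m\geq1$. Then $\mathcal U_1(P_n)=0$ for $n\geq3$. So $\mathcal U_1(f)=\mathcal U(\sigma f)$ for a non-zero polynomial $\sigma$ of degree at most two. The functional $f\mapsto\mathcal U_1(f')$ vanishes on every $P_n$ except $P_1$. So it equals $f\mapsto-\mathcal U(\tau f)$ for a polynomial $\tau$ of degree one. Hence
\begin{equation}\label{eq:Pearson}
\mathcal U(\sigma f'+\tau f)=0\qquad\text{for all polynomials }f.
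\end{equation}
It follows that $\mathcal U(gLf)=-\mathcal U(\sigma f'g')$ is symmetric in $f$ and $g$. As $L$ does not raise degrees, $LP_n$ is orthogonal to all polynomials of degree less than $n$, and is therefore a multiple of $P_n$.

It remains to prove admissibility. If $d(m)=0$ for some $m\geq0$, then $f\mapsto\sigma f'+\tau f$ maps the polynomials of degree at most $m$ into themselves. This map is not surjective, by \eqref{eq:Pearson} and $\mathcal U(1)\neq0$. So $\sigma f'+\tau f=0$ for some $f\neq0$. Applying \eqref{eq:Pearson} to $fg$ gives $\mathcal U(\sigma fg')=0$ for all $g$, which contradicts quasi-definiteness. \qed

\section{Proof of Theorem~\ref{thm:AW}: Casoratians}\label{sec:proofAW}

\begin{proof}[Proof of Theorem~\ref{thm:AW}]
As before, we may treat $q^{1/2}$ and the $\alpha_i$ as indeterminates. Let $\mathbb F$ be the field they generate over $\mathbb Q$, and let $\mathbb K=\mathbb F(y)$. Put
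\[
A(y)=\frac{\prod_{i=1}^4(1-\alpha_iy)}{(1-y^2)(1-qy^2)},\qquad V(y)=A(y)+A(1/y)-1-E_4/q .
\]
By \cite[Section~14.1]{KLS}, the function $f_n(y)=P_n(x(y))$ is an eigenfunction of
\[
\mathcal Lf(y)=A(y)f(qy)-V(y)f(y)+A(1/y)f(y/q)
\]
with eigenvalue $\theta_n=q^{-n}+E_4q^{n-1}$. These eigenvalues satisfy \eqref{eq:factor}. They also satisfy \eqref{H1}, with
\[
p=q+q^{-1},\qquad\tilde p=0,\qquad\pi(z)=\Big(\frac{1-q}{1+q}\Big)^2z^2-\frac{4E_4(1-q)^2}{q^2}.
\]
Expanding the eigenvalue equation at $y=\infty$ gives
\[
a_n(\theta_n-\theta_{n-1})=E_1(1-q^{-n})+E_3(1-q^n)/q .
\]
With $b_n=a_n-a_{n+1}$, this yields the first half of \eqref{H2}, where
\[
\omega=\frac{(1-q)^2(qE_1+E_3)}{q^2},\qquad\tilde\omega=-\frac{(1-q)^2(1+q)(E_1E_4+qE_3)}{q^3}.
\]

Take $v_n=(f_n(y),f_n(qy))^T$ and $\bX=\diag(x(y),x(qy))$, so that \eqref{H3} holds. Apply $\mathcal L-\theta_n$ to \eqref{eq:ttrr} and evaluate at $y$ and at $qy$. Then eliminate $f_n(y/q)$ and $f_n(q^2y)$ by the eigenvalue equation. Since $x(y/q)+x(qy)=p\,x(y)$, the result is \eqref{H4} with
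\[
\bY=\begin{pmatrix}\big(x(y/q)-x(y)\big)V(y)&\big(x(qy)-x(y/q)\big)A(y)\\[2pt]\big(x(y)-x(q^2y)\big)A\big(1/(qy)\big)&\big(x(q^2y)-x(qy)\big)V(qy)\end{pmatrix}.
\]

We compute the trace of $\bY$. The function $V$ is invariant under $y\mapsto1/y$, so it cannot have simple poles at $y=\pm1$. Also $V(y)=-(E_1+E_3/q)y+O(y^2)$ at the origin. Therefore
\[
V(y)=\frac{V_1x(y)+V_0}{(1-qy^2)(1-qy^{-2})},\qquad V_1=qE_1+E_3,
\]
for some $V_0\in\mathbb F$. Consequently
\[
\tr\bY=\frac{(1-q)y}{q(1-qy^2)}\Big(\big(V_1x(y)+V_0\big)-\big(V_1x(qy)+V_0\big)\Big)=-\frac{(1-q)^2V_1}{q^2}=-\omega ,
\]
which completes \eqref{H2}.

The column of $D(n)$ that belongs to $f=f_{n_k}$ is $f(y),f(qy),\mathcal Lf(y),\mathcal Lf(qy),\dots$. It is obtained from $f(y),f(qy),f(q^{-1}y),f(q^2y),\dots$ by an invertible triangular matrix that does not depend on $f$. The first $r$ of these points give the nodes $x_1,\dots,x_r$, if we take $\zeta=y$ for odd $r$ and $\zeta=q^{1/2}y$ for even $r$. So $D_\mu$ is $W_\mu$ times a non-zero factor that does not depend on $\mu$.

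Corollary~\ref{cor:det} now gives \eqref{eq:main} with some factor $\kappa\in\mathbb F\zeta+\mathbb F+\mathbb F\zeta^{-1}$ in front of $W_\mu$. All other terms are invariant under $\zeta\mapsto\zeta^{-1}$, so $\kappa\in\mathbb F+\mathbb Fx$. As $\zeta\to\infty$ we have $x_i=q^{i-(r+1)/2}\zeta\,(1+O(\zeta^{-2}))$, and $\det\big(q^{(i-(r+1)/2)n_k}\big)$ is $\Delta(n)$ times a constant that depends only on $q$ and $r$. Hence the expansion \eqref{eq:K} remains valid, and comparing the two highest coefficients gives $\kappa=x+K_\lambda-K_\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:modL}]
Let $\mathbb F=\mathbb Q(x)$ and $\mathbb K=\mathbb F(y)$, and put $f_n(y)=l_n^{(y)}(x)$. The generating function gives
\begin{gather*}
yf_n(y)=f_{n+1}(y)+(n-x)f_n(y)-nxf_{n-1}(y),\\
nf_n(y)=xf_n(y+1)-(x-y)f_n(y)-yf_n(y-1),\qquad f_n(y+1)-f_n(y)=\partial_xf_n(y).
\end{gather*}
Take $\theta_n=n$, $b_n=n-x$, $c_n=-nx$ and $v_n=(f_n(y),f_n(y+1))^T$. The same elimination as above shows that \eqref{H1}--\eqref{H4} hold with $p=2$, $\tilde p=0$, $\pi=1$, $\omega=1$, $\tilde\omega=-x$ and
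\[
\bX=\begin{pmatrix}y&0\\0&y+1\end{pmatrix},\qquad\bY=\begin{pmatrix}y-x&2x\\2y+2&x-y-1\end{pmatrix}.
\]
Moreover, \eqref{eq:factor} holds with $[m]=m$ and $d=1$. For $y=\alpha+\lfloor(r-1)/2\rfloor$, the determinant $D(n)$ is a fixed non-zero multiple of the Casoratian at the nodes $\alpha,\dots,\alpha+r-1$. This Casoratian is the Wronskian in $x$, because differences in $y$ are derivatives in $x$.

Corollary~\ref{cor:det}, together with \eqref{eq:content} and \eqref{eq:Fratio}, gives the stated relation with some factor $\kappa\in\mathbb F+\mathbb F\alpha$ in front of $l_\mu$. In the notation of Section~\ref{sec:Appell}, we have $l_\lambda=S_\lambda$ with $p_1=x+\alpha$ and $p_k=(-1)^{k-1}\alpha$ for $k\geq2$. The sum of all transpositions acts on $V^\lambda$ as the sum of the contents of $\lambda$. With $N=|\lambda|$ we therefore have
\[
l_\lambda=\alpha^N+\Big(Nx-\sum_{\square\in\lambda}\ct(\square)\Big)\alpha^{N-1}+\cdots .
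\]
Comparing the two highest coefficients in $\alpha$ gives $\kappa=x+\alpha-\ct(\lambda/\mu)$.
\end{proof}

\end{document}
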